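\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\img}{img}

\title{Persistent and Zigzag Homology in Parallel\\[3pt]
\large Optimal Work Exponent and Polylogarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A persistence or zigzag module is a representation of a type A quiver, and its barcode can be read from a matrix factorization. For a quiver with $n$ arrows and spaces of dimension at most $d$, Carlsson, Dwaraknath and Nelson compute this factorization in sequential time $O(nd^3)$ and parallel time $O(nd\log d+d^3\log n)$. We compute it over any field with work $O(nd^{\omega+\eps})$ and depth $O(\log d\,\log(nd))$, where $\omega$ is the exponent of matrix multiplication. We also prove that $\Omega(nd^\omega)$ work is necessary over every infinite field. The algorithm is deterministic. Over fields that are not formally real it reads a table of constants which does not depend on the input, and a random table is correct for all inputs at once with high probability. As an application, the barcode of a zigzag filtration with $m$ updates and at most $s$ cells at any time is computed with work $O(ms^{\omega-1+\eps})$ and depth $O(\log s\log m)$.
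\end{abstract}

\section{Introduction}

Applying homology to a sequence of spaces and maps gives a sequence of vector spaces and linear maps. The homology groups and the induced maps can be computed independently of one another, so this stage parallelizes without effort. The decomposition into intervals looks quite different. A bar may run the whole length of the diagram, and a change of basis at one vertex has to be passed along to all the others. Carlsson, Dwaraknath and Nelson \cite{CDN} organized this passing of matrices into a factorization algorithm and gave a divide-and-conquer version of it. Their parallel time is still linear in the length and cubic in the dimension. In this paper we reduce both dependences to logarithmic factors, while doing essentially no more work than any algorithm must.

\subsection{Contributions and Related Work}

Let $\eps>0$ be arbitrary. We prove the following.
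\begin{enumerate}
\item The barcode factorization of a type A quiver representation with $n$ arrows of any directions and dimensions at most $d$, including the changes of basis, can be computed over any field with work $O(nd^{\omega+\eps})$ and depth $O(\log d\log(nd))$ (Theorem~\ref{thm:main}).
\item The barcode of a zigzag filtration with $m$ insertions and deletions, on complexes with at most $s$ cells, can be computed with work $O(ms^{\omega-1+\eps})$ and depth $O(\log s\log m)$ (Theorem~\ref{thm:zigzag}).
\item The factorization requires work $\Omega(nd^\omega)$ over every infinite field. In characteristic zero this is true even for the barcode alone (Theorem~\ref{thm:lower}).
\end{enumerate}
The algorithms are deterministic and the bounds hold in the worst case, with one qualification. Over formally real fields, such as $\mathbb Q$ and $\mathbb R$, the algorithms are explicit. Over other fields, including finite fields, they read a \emph{table} of constants that depends only on the field, $\eps$ and $d$ (or $s$). A random table is correct for all inputs simultaneously with probability at least $1-1/d$. We do not know an efficient deterministic way to produce one.

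The algorithms of \cite{CDN} take sequential time $O(nd^3)$ and parallel time $O(nd\log d+d^3\log n)$. Fast elimination \cite{IMH} lowers the first exponent to $\omega+\eps$ routinely, so the content of our first result is that this work is compatible with polylogarithmic depth. Divide-and-conquer schemes were also proposed in \cite{CdSM,SVJ}. For arrows that all point the same way, \cite{DGSV} computes interval bases with one processor per vertex. We are not aware of an earlier algorithm that is both work-efficient and of polylogarithmic depth. We use the right filtrations and the localization principle of Carlsson and de Silva \cite{CdS}, the shape commutation idea of \cite{CDN}, and parallel prefix computation \cite{LF}.

For zigzag filtrations, the best general bounds we know are $O(ms^2)$ \cite{CdSM} and matrix multiplication time in $m$ \cite{MMS,DH,MS}. Our second result improves on both in the range $m^{\gamma}\le s\le m^{1-\gamma}$, for any fixed $\gamma>0$, even on one processor. It concerns barcodes only; for cycle representatives see \cite{DHM}.

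Already for $n=1$ the problem includes matrix rank and inversion. Mulmuley \cite{Mul} computes rank in depth $O(\log^2d)$ with a large polynomial amount of work, and the work-efficient algorithms of Kaltofen and Pan \cite{KP} and Eberly \cite{Eb} make random choices for each input. Our starting point is Villard's recent division-free algorithm for the characteristic polynomial \cite{Vil}, whose depth is not addressed there. We give a version of depth $O(\log^2d)$. We then obtain rank from it by a dimension estimate, proved with the isotropy argument known from Laumon's theorem on the global nilpotent cone \cite{Lau}. Our lower bounds are direct-sum versions of the arguments of B\"urgisser, Karpinski and Lickteig \cite{BKL} and of Andrews and Forbes \cite{AF,An}.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the model and notation. Section~\ref{sec:primitives} develops the linear algebra on a single matrix. Section~\ref{sec:quiver} gives the algorithm for type A quivers, and Section~\ref{sec:zigzag} applies it to zigzag filtrations. Section~\ref{sec:lower} contains the lower bounds.

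\section{Preliminaries}\label{sec:prelim}

\subsection{Algebra and Notation}

Fix a field $\FF$ with algebraic closure $\bar\FF$. Let $\omega\ge2$ be the exponent of matrix multiplication over $\FF$; it is unchanged by field extension \cite{Sch}. Field operations, zero tests and operations on integers of logarithmic length have unit cost. The \emph{work} of a computation is its number of operations, and its \emph{depth} is the length of the longest chain of dependent operations. As usual for circuit families, we do not charge for laying out circuits that depend only on the dimensions.

Fix a small $\delta>0$ and a dimension bound $d\ge2$. Let $k$ be the least integer $\ge\max(2,d^\delta)$ that is not divisible by the characteristic. Multiplicative constants may depend on $\delta$ and $\FF$, but the exponent in $k^{O(1)}$ is always absolute. Thus $k^{O(1)}=O(d^\eps)$ once $\delta$ is small enough. All matrices below have order $N\le k^{O(1)}d$, so $\log_kN=O(1)$.

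\begin{definition}
A \emph{round of size $N$} is a computation with work $k^{O(1)}(N+1)^\omega$ and depth $O(\log^2d)$.
\end{definition}

A bounded number of successive rounds is a round, and so are $k^{O(1)}$ rounds run in parallel. Recursive bilinear algorithms multiply matrices of order $N$ with work $O(N^{\omega+\delta})$ and depth $O(\log N)$. Polynomials of degree $h$ over any algebra are multiplied by a bilinear algorithm with $O(h\log h\log\log h)$ operations in the algebra and depth $O(\log h)$ \cite{CK}. We also use the theorem of Baur and Strassen \cite{BS} in the form given by Kaltofen and Singer \cite{KS}: a circuit for a polynomial can be turned into a circuit for all its first partial derivatives, increasing size and depth by constant factors.

\subsection{Relations and Filtrations}

A \emph{relation} from $V$ to $W$ is a subspace $R\subseteq V\oplus W$, stored by a basis. For a subspace $X\subseteq V$, put $R(X)=\{y:(x,y)\in R\text{ for some }x\in X\}$. Relations compose in the usual way. If $X\subseteq X'$, then
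\begin{equation}\label{eq:jump}
\dim R(X')/R(X)\le\dim X'/X.
\end{equation}

A \emph{filtration} $\cF$ of $V$ is an increasing family of subspaces $\cF_\mu$ indexed by an interval of integers. It is stored as a list of vectors sorted by integer \emph{labels}, where $\cF_\mu$ is spanned by the vectors of label at most $\mu$. An independent list is a \emph{labelled basis}. We call $\cF$ \emph{complete} if its labelled basis spans $V$ and has distinct labels. We write $R(\cF)$ for the filtration $\mu\mapsto R(\cF_\mu)$.

\subsection{Type A Quiver Representations}

A type A quiver representation consists of spaces $V_i=\FF^{d_i}$ for $0\le i\le n$, with $d_i\le d$, and matrices $A_1,\dots,A_n$. Each $A_i$ is a map $V_{i-1}\to V_i$ or $V_{i-1}\leftarrow V_i$. In either case its graph is a relation $R_i$ from $V_{i-1}$ to $V_i$.

A \emph{pivot matrix} is a $0/1$ matrix with at most one nonzero entry in each row and column. Following \cite{CDN}, a \emph{barcode factorization} is a choice of invertible matrices $B_i$ such that each $\Lambda_i$ is a pivot matrix, where
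\[
\Lambda_i=B_i^{-1}A_iB_{i-1}\quad(\to),\qquad \Lambda_i=B_{i-1}^{-1}A_iB_i\quad(\leftarrow).
\]
The pivots link basis vectors into paths. These paths are the interval summands, and their supports form the barcode.

\section{Parallel Matrix Factorizations}\label{sec:primitives}

The primitive behind all our factorizations is a \emph{generalized inverse} of $A$, meaning a matrix $G$ with $AGA=A$. We first compute a determinant, then show that a fixed preconditioner makes this determinant detect most of the rank, and then extract $G$.

\subsection{A Bivariate Determinant}

Let $q$ be a power of $k$, and let $M$ be the $q\times q$ cyclic permutation matrix, $Me_j=e_{j+1}$.

\begin{proposition}\label{prop:det}
For a $q\times q$ matrix $B$, all coefficients of $\det(zI-M-tB)$ are computed by a division-free circuit in a round of size $q$.
\end{proposition}

The homotopy, the nested projections and the truncation in the proof are Villard's \cite{Vil}. To bound the depth we use a bounded number of levels, and we solve the structured systems by Newton iteration on displacement generators \cite{Pan}. Villard reports that an independent construction, communicated to him by Giesbrecht, also uses such an iteration.

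\begin{proof}
Put $L=M+tB$. For $q=m\ell$ with $\ell$ a power of $k$, let
\[
E=[e_1,e_{\ell+1},\dots,e_{(m-1)\ell+1}],\qquad H_j=E^TL^jE.
\]
The entries of $H_j$ have degree at most $j$ in $t$. For $\ell=1$ we know $H_0=I$ and $H_1=L$. We show how to extend $H_0,\dots,H_{2\ell-1}$ to $H_0,\dots,H_{2k\ell-1}$. Keeping every $k$-th row and column then gives the data for the next level, $k\ell$. By the degree bound it suffices to work modulo $t^{2k\ell}$.

Let $\mathcal C=[E,LE,\dots,L^{\ell-1}E]$, and let $\mathcal O$ have block rows $E^TL^{\ell-1},\dots,E^TL,E^T$. At $t=0$ both are permutation matrices. Hence $T=\mathcal O\mathcal C$ is an invertible block Toeplitz matrix, and its blocks are known. Solve
\begin{equation}\label{eq:toep}
T\,(D_0;\dots;D_{\ell-1})=-\mathcal OL^\ell E=-(H_{2\ell-1};\dots;H_\ell),
\end{equation}
where semicolons stack blocks. Cancelling $\mathcal O$ gives $L^\ell E+\sum_jL^jED_j=0$, so $H_{i+\ell}+\sum_jH_{i+j}D_j=0$ for all $i\ge0$. With $Q(x)=I+\sum_jD_jx^{\ell-j}$, the series $(\sum_iH_ix^i)Q(x)$ is therefore a polynomial of degree less than $\ell$, which we can compute. We invert $Q$ modulo $x^{2k\ell}$ by Newton iteration and multiply to get the new terms. At the last level $\ell=q$, the matrix $\mathcal C^{-1}L\mathcal C$ is the companion matrix of $z^q+\sum_jD_jz^j$. So the solution of \eqref{eq:toep} gives $\det(zI-L)$, whose degree in $t$ is at most $q$.

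It remains to solve \eqref{eq:toep}. Let $Z$ be the nilpotent block down-shift, and let $J$ be the first block column of $I$. For a block column $X$, let $\cK(X)=[X,ZX,\dots,Z^{\ell-1}X]$, which is block Toeplitz. The matrix $ZT-TZ$ vanishes outside its first block row and last block column, so it equals $X_1Y_1^T+X_2Y_2^T$ for known block columns $X_a,Y_a$. Then
\[
T^{-1}Z=ZT^{-1}+\sum_{a=1,2}(T^{-1}X_a)(T^{-T}Y_a)^T.
\]
This expresses each block column of $T^{-1}$ through the preceding one, and induction gives
\begin{equation}\label{eq:gs}
T^{-1}=\cK(T^{-1}J)+\sum_{a=1,2}\cK(T^{-1}X_a)\,\cK(ZT^{-T}Y_a)^T.
\end{equation}
The five block columns $T^{-1}J$, $T^{-1}X_a$, $T^{-T}Y_a$ are known modulo $t$, because $T^{-1}\equiv T^T$ modulo $t$. Suppose they are known modulo $t^p$. Then \eqref{eq:gs} represents a matrix $S\equiv T^{-1}\pmod{t^p}$, and $2S-STS\equiv T^{-1}\pmod{t^{2p}}$. Applying this matrix or its transpose to a block column takes a bounded number of block Toeplitz products. So each doubling of the precision, and the final solution of \eqref{eq:toep}, takes a bounded number of such products.

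Each level thus consists of $O(\log d)$ successive products of $m\times m$ matrices of bivariate polynomials of degrees $O(k\ell)$. Each product has depth $O(\log d)$ and work $k^{O(1)}m^\omega\ell^2\le k^{O(1)}q^\omega$. There are $O(1)$ levels.
\end{proof}

\subsection{A Universal Preconditioner}

The degree of $\det(I+tC)$ counts the nonzero eigenvalues of $C$, and it can be far below the rank. We show that the second variable $z$ repairs this. For $Y\in\bar\FF^{q\times r}$ and $W\in\bar\FF^{r\times q}$, put $\Theta(z)=W(zI-M)^{-1}Y$ and write
\[
\det(zI-M-tYW)=(z^q-1)\det(I-t\Theta(z))=\sum_{i=0}^rP_i(z)\,t^i.
\]
For $i\ge1$, the polynomial $P_i$ has at most $q$ coefficients, each homogeneous of degree $2i$ in $(Y,W)$.

\begin{lemma}\label{lem:codim}
For $1\le j\le r$, the set $\cX_j$ of pairs $(Y,W)$ with $P_i=0$ for all $i>r-j$ has codimension at least $jq-r^2$ in $\bar\FF^{2qr}$.
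\end{lemma}

\begin{proof}
Let $\cX$ be defined by $P_1=\dots=P_r=0$ and $WY=0$. It is cut out of the cone $\cX_j$ by at most $(r-j)q+r^2$ homogeneous equations, and every component of a cone contains the origin. So it suffices to prove $\dim\cX\le qr$.

The characteristic does not divide $q$, so $M$ has distinct eigenvalues $\alpha_1,\dots,\alpha_q$. After a linear change of coordinates,
\[
\Theta(z)=\sum_{s=1}^q\frac{w_sy_s^T}{z-\alpha_s},\qquad \sum_sw_sy_s^T=WY.
\]
Let $\mathbb E$ be the function field of an irreducible component of $\cX$, and regard $w_s,y_s$ as vectors over $\mathbb E$. Then $\Theta$ is nilpotent over $\mathbb E(z)$. Fix a complete flag that it lowers, and let $g\in GL_r(\mathbb E(z))$ be a basis of this flag, so that $g^{-1}\Theta g$ is strictly upper triangular. Let $D$ be a derivation of $\mathbb E$ over $\bar\FF$, extended by $Dz=0$, and put
\[
\phi=\tr\bigl(\Theta\,(Dg)\,g^{-1}\bigr)\in\mathbb E(z).
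\]
Replacing $g$ by $gb$ with $b$ upper triangular adds $\tr(g^{-1}\Theta g\,(Db)b^{-1})=0$. Hence $\phi$ does not depend on the basis of the flag.

Over a principal ideal domain, every flag has a basis that is invertible over the domain. First choose $g$ invertible over the local ring at infinity, which $D$ preserves. Since $WY=0$, we have $\Theta=O(z^{-2})$, and so $\phi=O(z^{-2})$. Next choose $g\in GL_r(\mathbb E[z])$, and put $g_s=g(\alpha_s)$. Then the only finite poles of $\phi$ are at most simple poles at the $\alpha_s$, with residues $y_s^T(Dg_s)g_s^{-1}w_s$. These residues must sum to zero.

Put $u=g_s^{-1}w_s$ and $v=g_s^Ty_s$. The matrix $uv^T$ is the residue of $g^{-1}\Theta g$ at $\alpha_s$, so its diagonal vanishes. Thus for each $i$, either $u[i]=0$ or $v[i]=0$ in $\mathbb E$, and therefore $v^TDu=0$. It follows that $y_s^TDw_s=y_s^T(Dg_s)g_s^{-1}w_s$. We conclude that $\sum_sy_s^TDw_s=0$ for every $D$.

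So the $1$-form $\sum_sy_s^T\,\mathrm dw_s$ vanishes on the smooth locus of the component, and so does its exterior derivative. That derivative is the standard symplectic form on $\bar\FF^{2qr}$. The tangent spaces are therefore isotropic, and have dimension at most $qr$.
\end{proof}

\begin{proposition}\label{prop:table}
Let $q\ge6kN$, and let $S\subset\bar\FF$ be finite with $|S|\ge(8Nd)^2$. Choose $U\in S^{N\times q}$ and $V\in S^{q\times N}$ uniformly at random. With probability at least $1-N(2d)^{-q}$, every $N\times N$ matrix $A$ over $\bar\FF$ of rank $r\ge1$ satisfies
\[
\deg_t\det(zI-M-tVAU)>r-r/k.
\]
\end{proposition}

\begin{proof}
Define the degree of an algebraic set as the sum of the degrees of its components. We use three standard facts \cite{He,HS}. A set defined by $c$ equations of degree at most $D$ has degree at most $D^c$. The closure of a linear projection of a set has no larger degree than the set. A set of degree $D$ and dimension $e$ has at most $D|S|^e$ points with coordinates in $S$.

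Fix $r$ and put $j=\lceil r/k\rceil$. Write $A=Y_0W_0$ with factors of rank $r$. If the inequality fails, then $(VY_0,W_0U)\in\cX_j$. This condition consists of at most $jq$ equations of degree at most $4N$ in $(Y_0,W_0,U,V)$. Keep those components of the solution set that meet the locus where $Y_0$ and $W_0$ have rank $r$. For such $Y_0,W_0$, the linear map $(U,V)\mapsto(VY_0,W_0U)$ is onto. So by Lemma~\ref{lem:codim} these components have codimension at least $jq-r^2$.

Since $jq\ge6Nr$, their projection to $(U,V)$ has codimension at least $jq-r^2-2Nr\ge jq/2$. A random pair lies in it with probability at most $(4N)^{jq}|S|^{-jq/2}\le(2d)^{-q}$. Now sum over $r$.
\end{proof}

The \emph{table} holds one pair $(U,V)$ for each power of two $N$ up to the largest size we use, with $q$ the least power of $k$ that is at least $6kN$. We use one set $S$ of size $d^{O(1)}$, larger than $2q$ and $(8Nd)^2$ for all these sizes. It lies in $\KK=\FF$ if $\FF$ is large enough, and otherwise in an extension $\KK$ of degree $O(\log d)$, whose description is part of the table. By Proposition~\ref{prop:table}, all pairs in a random table are good with probability at least $1-1/d$. From now on we fix a good table, unless $\FF$ is formally real.

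\subsection{Generalized Inverses}

\begin{proposition}\label{prop:ginv}
A generalized inverse of a matrix with at most $N$ rows and columns is computed in a round of size $N$.
\end{proposition}

\begin{proof}
Pad with zeros so that $A$ is $N\times N$ with $N$ a power of two, and let $r\ge1$ be its rank. We first find $H$ such that $C=AH$ has $\rho>r-r/k$ nonzero eigenvalues, counted with multiplicity.

If $\FF$ is formally real, take $H=A^T$. Then $C$ has rank $r$ and $\ker C^2=\ker C$, so $\rho=r$. Otherwise compute $\det(zI-M-tVAU)$ by Proposition~\ref{prop:det}. Among $2q+1$ elements of $S$, find $z_0$ with $z_0^q\ne1$ at which the leading coefficient in $t$ is nonzero. Take
\[
H=U(z_0I-M)^{-1}V,\qquad (z_0I-M)^{-1}=(z_0^q-1)^{-1}\sum_{i<q}z_0^{q-1-i}M^i.
\]
The determinant at $z_0$ equals $(z_0^q-1)\det(I-tAH)$, so $\rho>r-r/k$ by Proposition~\ref{prop:table}.

Write $\det(I+tC)=\sum_ic_it^i$, a polynomial of degree $\rho$. Proposition~\ref{prop:det}, with $z=0$ and $B=M(C\oplus0)$, gives a circuit for the $c_i$. Differentiate the circuit for $\sum_i\gamma_ic_i$ with respect to $C$, and let $\gamma$ be the indicator of $\rho$. In one round this gives the coefficient of $t^{\rho-1}$ in $\operatorname{adj}(I+tC)$. Dividing by $c_\rho$, we obtain
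\[
\Gamma=c_\rho^{-1}\sum_{i<\rho}c_{\rho-1-i}(-C)^i .
\]
Split the space into the part of dimension $\rho$ where $C$ is invertible and the part where $C$ is nilpotent. On the first, $C\Gamma=I$ by the Cayley--Hamilton theorem. On the second, $C\Gamma$ is nilpotent. So $\Pi=(C\Gamma)^N$ is a projection of rank $\rho$ whose image lies in $\img A$. With $G_1=H\Gamma\Pi$ we have $AG_1=\Pi$, and
\[
A'=A-AG_1A=(I-\Pi)A
\]
has rank $r-\rho<r/k$. If $A'G'A'=A'$, then $G_1+(I-G_1A)G'(I-AG_1)$ is a generalized inverse of $A$. We recurse on $A'$, and reach the zero matrix after $O(1)$ rounds.

Finally, suppose $\KK\ne\FF$. Simulating $\KK$ multiplies the work by a power of $\log d$. It adds only $O(\log\log d)$ to the depth of each matrix or polynomial product, since these are bilinear algorithms with constants in $\FF$. There are $O(1)$ successive divisions, each a linear system of order $O(\log d)$, which is solved by \cite{Ber}. Let $\varphi:\KK\to\FF$ be $\FF$-linear with $\varphi(1)=1$. To find the derivatives of $f=\sum_i\gamma_ic_i$, we differentiate the $\FF$-circuit for $\varphi(f)$. This gives $\varphi(\beta\,\partial f/\partial C[i,j])$ for $\beta$ in a basis of $\KK$, and these values determine $\partial f/\partial C[i,j]$ linearly. Applying $\varphi$ to the entries of the final generalized inverse gives one over $\FF$.
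\end{proof}

\subsection{Echelon Forms and Filtrations}

If $AGA=A$, then $G$ solves every consistent system with matrix $A$, the columns of $I-GA$ span $\ker A$, and $\ker(I-AG)=\img A$. Call a column \emph{new} if it is not in the span of the preceding columns.

\begin{proposition}\label{prop:ops}
For dimensions and lists of size $O(N)$, each of the following takes a round of size $N$.
\begin{enumerate}
\item[(a)] Finding the new columns of a matrix.
\item[(b)] Finding a labelled basis of $R(\cF)$, given a relation $R$ and a filtration $\cF$.
\item[(c)] Finding the multiset of label pairs of a basis adapted to two filtrations $\cF,\cG$ that both end in the whole space.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Cut the columns into at most $k$ consecutive groups of nearly equal size. Consider a group $A''$, preceded by the columns $A'$. Let $G'$ be a generalized inverse of $A'$, put $C=(I-A'G')A''$, and let $G''$ be a generalized inverse of $C$. The square matrix $G''C$ has the same kernel as $C$. So its new columns are those of the group that are new in the whole matrix. Recurse on all groups in parallel, ending with zero tests on $1\times1$ matrices. There are $O(1)$ levels, and each has total work $k^{O(1)}N^\omega$.

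(b) Let the columns of $(X;Y)$ span $R$, and let $C$ be the list for $\cF$. Express each column of $[X,\,-C]$ that is not new through the earlier new columns. The resulting kernel vectors $(u;v)$ include a basis for the kernel of every initial set of columns. Give $Yu$ the label of the column that was expressed, where the columns of $X$ carry the least index of $\cF$. This list represents $R(\cF)$, and (a) extracts a labelled basis.

(c) The multiset is determined by the numbers $\dim(\cF_\mu\cap\cG_\nu)$, so any basis adapted to both filtrations may be used. A labelled basis of $\cF$ defines a complete flag $X_0\subset X_1\subset\cdots$. Consider a basis adapted to this flag and to $\cG$. The $\cG$-label of its $u$-th vector is the index at which the filtration induced by $\cG$ on $X_u/X_{u-1}$ jumps. Cut the flag into at most $k$ nearly equal pieces. On a piece $X_v/X_u$, compute the induced filtration by (b), using the relation $\{(x,x+X_u):x\in X_v\}$. Then recurse as in (a).
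\end{proof}

\section{Algorithms for the Barcode Factorization}\label{sec:quiver}

As in \cite{CDN}, we make a forward sweep that puts the arrows in echelon form, and a backward sweep that removes the triangular factors. We arrange each sweep as a prefix computation whose intermediate results have a size independent of the length of the quiver.

\subsection{Prefix Computations}

\begin{lemma}\label{lem:prefix}
Consider a chain of maps $f_1,\dots,f_n$, whose vertices have weights $w_0,\dots,w_n\ge1$ with $w_0$ least. Suppose the maps belong to a class closed under composition. Suppose also that any chain of at most $2k$ maps of the class can be composed, or applied to an element, in a round whose size is the total weight of its vertices. Then all $x_i=f_i\cdots f_1(x_0)$ are computed with work $k^{O(1)}\sum_iw_i^\omega$ and depth $O(\log d\log(nd))$.
\end{lemma}

\begin{proof}
If $n\le2k$, compute all the $x_i$ directly in parallel. Otherwise divide the vertices $1,\dots,n$ into consecutive groups of $k$, leaving fewer than $k$ over. Mark a vertex of least weight in each group, and mark the vertex $0$. Compose the maps between consecutive marked vertices and recurse on the marked chain. Then compute each remaining $x_i$ from the last marked vertex before it.

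At one level, each vertex takes part in $O(k)$ rounds, each involving $O(k)$ vertices. So the work of that level is $k^{O(1)}\sum_iw_i^\omega$. Apart from the term $w_0^\omega$, this sum drops by a factor of at least $k$ at the next level. The terms $w_0^\omega$ add up to at most $nw_0^\omega$. There are $O(1+\log n/\log d)$ levels, each of depth $O(\log^2d)$.
\end{proof}

\subsection{The Forward Sweep}

\begin{definition}
Let $I\subseteq I'$ be intervals of integers. A \emph{transfer} from $(V,I)$ to $(W,I')$ is a relation $R$ from $V$ to $W$ together with a filtration $\cG$ of $W$ indexed by $I'$. We require $\cG_\mu\subseteq R(0)$ for $\mu<\min I$, and $\cG_\mu\supseteq R(V)$ for $\mu>\max I$. The transfer sends a filtration $\cF$ indexed by $I$ to the filtration
\[
\Phi(\cF)_\mu=\begin{cases}R(\cF_\mu),&\mu\in I,\\ \cG_\mu,&\mu\in I'\setminus I.\end{cases}
\]
\end{definition}

\begin{proposition}\label{prop:transfer}
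Transfers are closed under composition. A chain of $h\le2k$ transfers through spaces $W_0,\dots,W_h$ can be composed, or applied to a filtration, in a round of size $\sum_j\dim W_j$.
\end{proposition}

\begin{proof}
Let the transfers be $(R_j,\cG^j)$, with index sets $I_0\subseteq\dots\subseteq I_h$, and put $R_{j,h}=R_h\cdots R_{j+1}$. By induction,
\begin{equation}\label{eq:unroll}
\Phi_h\cdots\Phi_1(\cF)_\mu=\begin{cases}R_{0,h}(\cF_\mu),&\mu\in I_0,\\ R_{j,h}(\cG^j_\mu),&\mu\in I_j\setminus I_{j-1}.\end{cases}
\end{equation}
The values outside $I_0$ do not depend on $\cF$. Taking $\cF$ constantly $0$, and then constantly $W_0$, shows that they satisfy the inclusions required for $R_{0,h}$. So the composite is the transfer $(R_{0,h},\Phi_h\cdots\Phi_1(0))$.

Each $R_{j,h}$ is a projection of the solution space of one linear system of order $O(\sum_j\dim W_j)$. Compute all of them in parallel, and apply Proposition~\ref{prop:ops}(b). This describes \eqref{eq:unroll} on each of at most $2h+1$ consecutive intervals of labels. For each interval, discard the vectors labelled above it, and raise the labels below it to its minimum. Since \eqref{eq:unroll} is increasing, the concatenation of these lists represents it. Proposition~\ref{prop:ops}(a) extracts a labelled basis.
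\end{proof}

Add a zero space at each end of the quiver, so that $V_0=V_n=0$, and put $I_i=[-id,id]$. For each arrow, extend a basis of $R_i(0)$ to a basis of $R_i(V_{i-1})$, and then to a basis of $V_i$. Give the first group of vectors distinct labels in $I_i$ below $I_{i-1}$. Give the second group the label $0$, and the third group distinct labels in $I_i$ above $I_{i-1}$. This defines a transfer $\Phi_i$ with relation $R_i$. Put $\cF^0=0$ and $\cF^i=\Phi_i(\cF^{i-1})$.

By \eqref{eq:jump} and induction, every $\cF^i$ is complete. Let $C_i$ be a labelled basis of $\cF^i$, and let $M_i$ be the matrix of $A_i$ in the bases $C_{i-1}$ and $C_i$.

\begin{proposition}\label{prop:echelon}
Let $M_i$ have rank $r$. There are indices $p_1<\dots<p_r$ and an invertible upper triangular matrix $U_i$ of order $d_{i-1}$ such that
\begin{align*}
(\to)\qquad M_i&=E_iU_i,& E_i&=\textstyle\sum_{j\le r}e_je_{p_j}^T,\\
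(\leftarrow)\qquad M_i&=U_iE_i,& E_i&=\textstyle\sum_{j\le r}e_{p_j}e_{d_i-r+j}^T.
\end{align*}
The pivots of $E_i$ match exactly those vectors of $C_{i-1}$ and $C_i$ that have equal labels.
\end{proposition}

\begin{proof}
The relation $R_i$ carries the span of each initial segment of $C_{i-1}$, including the empty one, to the span of an initial segment of $C_i$. Let $p_1<\dots<p_r$ be the positions in $C_{i-1}$ at which the latter segment grows. Each time it grows by one vector, which by the definition of $\Phi_i$ has the same label. The other vectors of $C_i$ have labels outside $I_{i-1}$.

For a forward arrow, it follows that row $j\le r$ of $M_i$ has its first nonzero entry in column $p_j$, and that the other rows vanish. Take $U_i=I+E_i^T(M_i-E_i)$. For a backward arrow, the first $d_i-r$ columns vanish, and column $d_i-r+j$ has its last nonzero entry in row $p_j$. Take $U_i=I+(M_i-E_i)E_i^T$.
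\end{proof}

\subsection{The Backward Sweep}

For a forward arrow put $P_i=E_i^T$ and $G_i=U_i^{-1}$. For a backward arrow put $P_i=E_i$ and $G_i=U_i$. For a pivot matrix $P$, define
\[
\psi_P(T)=I+P(T-I)P^T.
\]
Then $\psi_P\psi_{P'}=\psi_{PP'}$. The map $\psi_{P_i}$ takes the leading or trailing $r\times r$ block of $T$ and places it in rows and columns $p_1<\dots<p_r$ of an identity matrix. It is therefore a homomorphism between groups of invertible upper triangular matrices. For upper triangular $T$ we have the commutation relations
\begin{equation}\label{eq:comm}
(\to)\quad E_i\,\psi_{P_i}(T)=TE_i,\qquad\qquad(\leftarrow)\quad\psi_{P_i}(T)\,E_i=E_iT.
\end{equation}
The first holds because $(T-I)E_i$ vanishes outside its first $r$ rows. The second holds because $E_i(T-I)$ vanishes outside its last $r$ columns.

\begin{algo}[Barcode factorization by two prefix computations]\label{alg:main}\leavevmode
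\begin{enumerate}
\item Form the transfers $\Phi_i$ in parallel.
\item Compute all $\cF^i=\Phi_i(\cF^{i-1})$ by Lemma~\ref{lem:prefix}.
\item Form $C_i,M_i,E_i,U_i$ in parallel.
\item Starting from the empty matrix $T_n$, compute all $T_{i-1}=G_i\,\psi_{P_i}(T_i)$ by Lemma~\ref{lem:prefix}.
\item Return $B_i=C_iT_i$, its inverse, and $\Lambda_i=E_i$. Return one bar for each label that occurs.
\end{enumerate}
\end{algo}

\subsection{Correctness and Complexity}

\begin{theorem}\label{thm:main}
Let $\FF$ be any field and let $\eps>0$. Algorithm~\ref{alg:main} computes a barcode factorization and the barcode of any type A quiver representation with
\[
\text{work}\quad O\Bigl(d^\eps\sum_i(d_i+1)^\omega\Bigr)=O(nd^{\omega+\eps})\qquad\text{and depth}\quad O(\log d\,\log(nd)).
\]
It is deterministic. It uses a good table, of size $O(d^{2+\eps})$, if $\FF$ is not formally real, and no table otherwise.
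\end{theorem}

\begin{proof}
By \eqref{eq:comm}, a forward arrow has matrix $T_i^{-1}E_iU_iU_i^{-1}\psi_{P_i}(T_i)=E_i$ in the new bases. A backward arrow has matrix $\psi_{P_i}(T_i)^{-1}U_i^{-1}U_iE_iT_i=E_i$. So the output is a barcode factorization. By Proposition~\ref{prop:echelon}, each label $\mu$ that occurs is one bar. It begins at the least $i$ with $\mu\in I_i$, and it ends at the vertex $i$ where $\mu$ occurs in $C_i$ but not in $C_{i+1}$.

Use the weights $w_i=d_i+1$. Steps 1, 3 and 5 take one round per arrow. Step 2 satisfies the hypothesis of Lemma~\ref{lem:prefix} by Proposition~\ref{prop:transfer}.

For step 4, use the class of maps $T\mapsto G\,\psi_P(T)$, where $G$ is invertible upper triangular and $P$ is a product of consecutive $P_i$. Each such $\psi_P$ is a homomorphism. So the composite of $h$ maps with data $(G^{(j)},P^{(j)})$ is
\[
T\mapsto G^{(1)}\,\psi_{P^{(1)}}(G^{(2)})\,\psi_{P^{(1)}P^{(2)}}(G^{(3)})\cdots\psi_{P^{(1)}\cdots P^{(h)}}(T),
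\]
which is again in the class. For $h\le2k$, balanced product trees form or evaluate it in depth $O(\log k\log d)$, and hence in one round. Lemma~\ref{lem:prefix} applies, and choosing $\delta$ small enough gives the stated bounds.
\end{proof}

\section{Application to Zigzag Filtrations}\label{sec:zigzag}

Let $\emptyset=K_0,K_1,\dots,K_m$ be cell complexes with at most $s$ cells each, where $2\le s\le m$. Each update either inserts one cell, given with its boundary, or deletes one cell. Applying Theorem~\ref{thm:main} to the homology groups would cost about $ms^\omega$. We save a factor of $s$ by treating $s$ updates at a time. In this section $d=s$.

\subsection{Transfers Between Complexes}

Consider a range of updates, and regard a reinserted cell as a new cell. Each cell then has an interval as its \emph{lifespan}, and its boundary involves only cells whose lifespans contain its own. We use only this property, $\partial^2=0$, and the fact that each update affects at most one cell. Let $C_u$ be spanned by the cells alive at time $u$, with cycles $Z_u$ and homology $H_u$. Let $C_{[u,v]}$ be spanned by the cells alive at some time in $[u,v]$. Then $C_{[t,u]}\cap C_{[u,v]}=C_u$.

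We treat all degrees together. This loses nothing: a bar born at the insertion of $\sigma$ has degree $\dim\sigma$, and one born at its deletion has degree $\dim\sigma-1$.

Let $R_{u,v}$ be the composite relation from $H_u$ to $H_v$. The right filtration \cite{CdS} of $H_t$ is indexed by $I_t=[-t-1,t]$ and given by
\begin{equation}\label{eq:right}
\cF^t_{-u-1}=R_{u,t}(0),\qquad\cF^t_u=R_{u,t}(H_u)\qquad(0\le u\le t).
\end{equation}
These subspaces split over the interval summands. A summand that contains $t$ and is born at $b$ has label $b$ if $b=0$ or arrow $b$ is forward, and label $-b$ otherwise. The filtration defined in the same way from the other end records the deaths. A barcode basis is adapted to both filtrations. So, given them, Proposition~\ref{prop:ops}(c) finds all bars that contain $t$.

\begin{proposition}\label{prop:piece}
Suppose a range $[t,t']$ has $\ell$ updates and at most $N$ cells. The following are computed in a round of size $N+\ell$:
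\begin{enumerate}
\item[(a)] a transfer that takes $\cF^t$ to $\cF^{t'}$;
\item[(b)] a zigzag on $[t,t']$ with at most $2\ell$ cells, which has the same bars containing neither $t$ nor $t'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We claim that
\begin{equation}\label{eq:rel}
R_{u,v}=\{([x],[y]):x\in Z_u,\ y\in Z_v,\ x-y\in\partial C_{[u,v]}\}.
\end{equation}
This is clear for $v\le u+1$. Let $u<u'<v$. The composite of the right-hand sides for $[u,u']$ and $[u',v]$ is clearly contained in the right-hand side for $[u,v]$. Conversely, let $x-y=\partial w'+\partial w''$ with $w'\in C_{[u,u']}$ and $w''\in C_{[u',v]}$. Then $x-\partial w'=y+\partial w''$ is a cycle in $C_{u'}$, related to both $x$ and $y$. This proves \eqref{eq:rel}, which gives $R_{t,t'}$ by linear algebra.

Let $Q=\{(y,[y]):y\in Z_{t'}\}$, a relation from $C_{[t,t']}$ to $H_{t'}$. For $t\le u\le t'$,
\[
R_{u,t'}(0)=Q(\partial C_{[u,t']}),\qquad R_{u,t'}(H_u)=Q(C_{[t,u]}+\partial C_{[t,t']}).
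\]
Both follow from \eqref{eq:rel}. For the second, write $y=c+\partial w''$ with $c\in C_{[t,u]}$ and $w''\in C_{[u,t']}$; then $c$ is a cycle in $C_u$. The arguments of $Q$ form a single filtration. Its list contains, for each cell $\sigma$ with lifespan $[u,v]$ within $[t,t']$, the vector $\partial\sigma$ with label $-v-1$ and the vector $\sigma$ with label $u$. Let $\cG$ be its image under $Q$. By \eqref{eq:right}, $(R_{t,t'},\cG)$ is the required transfer.

(b) The cells alive throughout span a subcomplex $P$, and there are at most $\ell$ other cells. Choose a linear map $P\to H(P)$ that sends each cycle to its class. Its kernel is an acyclic subcomplex of every $C_u$, so dividing by it does not change the zigzag module. In the quotient, the boundaries of the other cells involve a subspace of $H(P)$ of dimension at most $\ell$. A complement of this subspace splits off and contributes only bars equal to $[t,t']$. Discard it.
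\end{proof}

\subsection{Time Complexity}

\begin{theorem}\label{thm:zigzag}
Over any field, and with the same convention on tables as in Theorem~\ref{thm:main}, the barcode of $K_0,\dots,K_m$ in all degrees is computed with work $O(ms^{\omega-1+\eps})$ and depth $O(\log s\log m)$.
\end{theorem}

\begin{proof}
Cut the sequence every $s$ updates and at both ends. Each piece has at most $2s$ cells. The net effect of any run of updates is to remove at most $s$ cells and add at most $s$ cells, so Lemma~\ref{lem:prefix} lists the cells present at every cut. Fix a homology basis at each cut, and compute the transfers of all pieces in both directions. Lemma~\ref{lem:prefix}, with all weights equal to $s$, gives both filtrations at every cut. From these we obtain every bar that contains a cut, and we report it at the first cut it contains. So far the work is $k^{O(1)}(m/s)s^\omega$ and the depth is $O(\log s\log m)$.

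Every other bar lies strictly inside one piece. Compress each piece by Proposition~\ref{prop:piece}(b), renumber its times from $0$, and cut it into at most $k$ nearly equal pieces. Repeat the procedure on it, discarding the bars that contain one of its two ends. (This reduction follows the pattern of offline dynamic algorithms \cite{Epp}.) An instance with $\ell$ updates has at most $2\ell$ cells, so it takes one round of size $\ell$ before its recursive calls. The instances at one level have $\sum\ell\le m$ and $\ell\le s$, so their total work is $k^{O(1)}ms^{\omega-1}$. After $O(1)$ levels every piece has a single update, and no bar lies strictly inside it.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We use algebraic computation trees over $\FF$, with arbitrary constants, field operations and equality tests \cite{BCS}. This model includes our algorithms and their tables. Over an infinite field, all inputs outside some hypersurface follow one \emph{generic path}, along which the computed values are rational functions of the input. We need two standard facts.
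\begin{enumerate}
\item[(F1)] Suppose a straight-line computation with $L$ nonscalar multiplications and divisions is defined at a point. Then the quadratic Taylor terms of its values at that point lie in the span of $L$ products of two linear forms. Hence their bilinear parts, in two groups of variables, form a tensor of rank at most $2L$ \cite[Ch.~7, 14]{BCS}.
\item[(F2)] The direct sum of $n$ copies of the $r\times r$ matrix multiplication tensor, for $r\ge2$, has border rank at least $nr^\omega$. This is a case of Sch\"onhage's asymptotic sum inequality \cite{Sch}. Over $\bar\FF$, border rank may be defined by Zariski closure \cite[Ch.~20]{BCS}.
\end{enumerate}

\begin{theorem}\label{thm:lower}
Fix any directions for $n$ arrows, and let all dimensions equal $d\ge6$.
\begin{enumerate}
\item[(a)] Over any infinite field, computing a barcode factorization requires $\Omega(nd^\omega)$ operations.
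\item[(b)] In characteristic zero, computing the barcode requires $\Omega(nd^\omega)$ operations.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $r=\lfloor d/3\rfloor$. The blocks $X_i,Y_i,Z_i$ below are $r\times r$ matrices of variables, and $L$ is the length of the relevant generic path.

(a) Restrict to the inputs
\[
A_i=\begin{bmatrix}X_i&-I&0\\Z_i&Y_i&-I\\0&0&0\end{bmatrix}\oplus I_{d-3r}.
\]
In a barcode factorization, $r$ columns of the basis at the source of $A_i$ span $\ker A_i$. On the generic path of this family we may take their positions to be fixed. Their nonzero blocks are
\[
C_i,\qquad X_iC_i,\qquad (Z_i+Y_iX_i)C_i,
\]
where $C_i$ is an invertible matrix of rational functions. Choose a generic point, indicated by a superscript $0$, and substitute
\[
X_i=X_i^0+X_i',\qquad Y_i=Y_i^0+Y_i',\qquad Z_i=Z_i^0-Y_i'X_i^0.
\]
Then $Z_i+Y_iX_i=Z_i^0+Y_i^0X_i+Y_i'X_i'$. So the entries of $Y_i'X_i'C_i$ are constant linear combinations of the outputs. The quadratic Taylor term of this matrix is $Y_i'X_i'C_i^0$, with $C_i^0$ invertible. By (F1) and (F2), $2L\ge nr^\omega$.

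(b) The barcode determines whether all the $A_i$ are invertible, and we use nothing else about it. Keep numerators and denominators separately along the generic path. Let $f$ be the product of all denominators and all tested numerators that are not identically zero. Then $f\ne0$, it is computed with $O(L)$ multiplications, and every input at which $f$ is nonzero follows the generic path. Some such input has all $A_i$ invertible, so all of them do. Thus $f$ vanishes whenever some $A_i$ is singular, and $\prod_i\det A_i$ divides $f$.

Over $\bar\FF$, let invertible matrices act by $A_i\mapsto g_iA_ih_i$. By Borel's fixed point theorem, the projective closure of the orbit of $f$ contains a point $[f_0]$ fixed by all lower triangular $g_i$ and upper triangular $h_i$. The polynomial $f_0$ is still divisible by $\prod_i\det A_i$. Evaluating it on the dense set of tuples that have $LDU$ factorizations shows that, up to a scalar,
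\[
f_0=\prod_{i,j}\Delta_j(A_i)^{a_{ij}},
\]
where $\Delta_j$ is the $j$-th leading principal minor. These minors are distinct irreducible polynomials, so $a_{ij}\ge0$ and $a_{id}\ge1$. Now substitute
\[
A_i=I_{d-3r}\oplus\begin{bmatrix}I&X_i&0\\0&I&Y_i\\Z_i&0&I\end{bmatrix}.
\]
The first $d-r$ leading minors equal $1$, and the others are the leading minors of $I+Z_iX_iY_i$. So the part of $f_0$ that is trilinear in $(X,Y,Z)$ is
\[
\sum_{i=1}^n\sum_{j=1}^rc_{ij}\,(Z_iX_iY_i)[j,j],\qquad c_{ij}=\sum_{l\ge d-r+j}a_{il}\ge1.
\]
In characteristic zero the $c_{ij}$ are nonzero. After rescaling the rows of the $Z_i$, this is the tensor in (F2).

On the other hand, take any polynomial in the orbit of $f$ and make the same substitution. By \cite{BS}, its derivatives with respect to the entries of the $Z_i$ are computed with $O(L)$ nonscalar multiplications. By (F1), its trilinear part has rank $O(L)$. The trilinear part depends linearly on the polynomial, so that of $f_0$ has border rank $O(L)$. Hence $L=\Omega(nr^\omega)$.
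\end{proof}

The exponent in Theorem~\ref{thm:zigzag} is also optimal in characteristic zero, if boundary coefficients may be arbitrary field elements. Insert $d$ cycles, then $d$ cells with boundary matrix $A_i$, then delete all of them in reverse order. Doing this for $i=1,\dots,n$ gives $s=2d$ and $m=4nd$. The barcode determines the rank of each $A_i$, so the proof of (b) gives the bound $\Omega(ms^{\omega-1})$. This argument does not apply to simplicial complexes, whose boundary matrices are restricted.

\section{Conclusion \& Future Directions}

Over every infinite field, the work needed for a barcode factorization is $nd^{\omega+o(1)}$, and it can be carried out in polylogarithmic depth. The upper bounds hold over finite fields as well. They are asymptotic, and we make no claim about practical running times or about bit growth over $\mathbb Q$.

The main remaining question is to construct the table explicitly. It enters only through Proposition~\ref{prop:ginv}, and a barcode factorization with $n=1$ gives back a generalized inverse. So this is a question about a single matrix. Without a table, one can keep our work bounds by using fast elimination \cite{IMH}, or keep our depth bounds with work polynomial in $d$ by using \cite{Mul}. One can also draw the table at random and verify the factorization by multiplying it out.

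We have not proved Theorem~\ref{thm:lower}(b) in positive characteristic, where the integers $c_{ij}$ may vanish in the field. Nor have we shown that the depth is optimal when $d$ grows. For $n\ge d$ it equals the depth of multiplying $n$ matrices along a balanced tree. That product can be recovered from a barcode factorization of a persistence quiver in additional depth $O(\log(nd))$, so any improvement would also improve this bound for iterated matrix multiplication.

\end{document}
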